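\documentclass[twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem*{maincorollary}{Corollary \ref{simple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
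\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Quadratic pairs of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The algebraicity conjecture of Cherlin and Zilber asserts that every
infinite simple group of finite Morley rank is algebraic. It is known for
groups containing an infinite elementary abelian 2-subgroup \cite{ABC},
and is open in general; see \cite{Te} for a recent survey. Away from that
case, identification theorems usually assume that proper simple sections
are already algebraic, because little can be said about a nonalgebraic
section without involutions. Thus Burdges's version of the Bender method
\cite{Bu} is set in minimal simple groups, whose proper definable
connected subgroups are all solvable.

In finite group theory, control of nonsolvable $p$-local subgroups comes
from quadratic action. An element $g$ of a group acting on an abelian
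group $V$ is {\em quadratic} if $[V,g]\neq 0$ and $[V,g,g]=0$. Such
elements appear whenever two abelian subgroups normalize each other
without commuting. Their absence on chief factors is $p$-stability, which
underlies Glauberman's $ZJ$ theorem and with it the Bender method. For
$p\geq 5$, their presence forces a group of Lie type, by Thompson's
theorem on quadratic pairs \cite{Th}.

We prove Thompson's theorem for groups of finite Morley rank. There is no
inductive hypothesis, and none on involutions or on the fields
interpreted. Below, {\em irreducible} means that there is no proper
nontrivial definable invariant subgroup.

\begin{maintheorem}
Let $G$ be a connected group of finite Morley rank, acting definably,
faithfully and irreducibly on an infinite abelian group $V$ of prime
exponent $p\geq 5$. Suppose that $G$ contains a quadratic element. Then
the following hold.
\begin{enumerate}
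\item $V$ is a finite dimensional vector space over a definable
 algebraically closed field $K$, and $G$ acts $K$-linearly.
\item $G$ has a nontrivial normal subgroup, generated by quadratic
 elements, which is a Zariski closed connected semisimple subgroup of
 $\GL(V)$.
\item $G/Z(G)$ is a direct product of simple algebraic groups over $K$.
\end{enumerate}
\end{maintheorem}

In particular, the algebraicity conjecture holds for the groups occurring
in quadratic pairs.

\begin{maincorollary}
Let $G$ be an infinite quasisimple group of finite Morley rank, acting
definably and faithfully on an abelian group of prime exponent $p\geq5$.
If a noncentral element of $G$ is quadratic, then $G/Z(G)$ is an algebraic
group over an algebraically closed field of characteristic $p$.
\end{maincorollary}

Every simple algebraic group of characteristic $p$ arises in this way,
except for those of type $E_8$, and the irreducible quadratic modules of
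algebraic groups are listed in \cite{PS}. We also identify the groups
acting on irreducible ``failure of factorization'' modules
(Corollary \ref{FF}), and obtain $p$-stability for connected groups not
involving $\PSL_2$ in characteristic $p$ (Corollary \ref{stable}). We do
not settle the algebraicity conjecture itself: our groups come with a
module, and the primes 2 and 3 are not treated.

The difficulty lies in the first clause of the theorem. A torsion-free
irreducible module is always linear \cite{LW}, but a module of exponent
$p$ comes with no field of scalars beyond $\Fp$, over which it has
infinite dimension. So the theorems of Thompson, Ho \cite{Ho}, and
Timmesfeld \cite{Ti} on finite dimensional quadratic modules do not apply.
Earlier linearization theorems in characteristic $p$ assume that $G$ has
an infinite abelian normal subgroup (Zilber; see \cite[Chapter 9]{BN}),
that $G$ is already algebraic \cite{Bo}, that $V$ has rank at most three
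\cite{De,BD}, or that $G$ has a pseudoreflection subgroup, with further
restrictions \cite{BB}.

The choice of a quadratic element with $[V,g]$ as small as possible, and
the study of the subgroups generated by two such elements, are taken from
Thompson and his successors. The remaining steps replace finiteness and
the given field. The connectedness of $G$ makes the resulting root groups
infinite, a commutativity theorem for Jordan division rings makes them
fields, and a weight argument spreads one such field over all of $V$.

Section \ref{sec:back} collects background, and \S\ref{sec:op} proves two
lemmas on sets of operators. The main analysis occupies \S\ref{sec:min}.
Section \ref{sec:concl} derives the results stated above, and
\S\ref{sec:future} discusses the small primes.

\section{Background}\label{sec:back}

Throughout, $p\geq5$ is a prime, and we work inside one structure of finite
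Morley rank. Definable means interpretable with parameters. Our hypotheses
and conclusions are insensitive to elementary extension, so we take this
structure to be saturated.

We use the basic theory of \cite{BN} freely. In particular, by Zilber's
indecomposability theorem, a subgroup generated by definable connected
subgroups is definable and connected, and is a product of finitely many of
them. Also $[H,X]$ is definable and connected whenever $H$ is. We write
$d(X)$ for the smallest definable subgroup containing $X$.

\subsection{Unipotent action}

Let $V$ be a definable connected abelian group of exponent $p$. We write
$\End(V)$ for the ring of {\em definable} endomorphisms of $V$, acting on
the left, and call its elements {\em operators}. The image $rV$ of an
operator is connected, and the {\em rank} of $r$ is $\rk(rV)$. A surjective
operator has finite kernel. For operators, $[r,s]$ means $rs-sr$.

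\begin{definition}
A set $\cS$ of operators is {\em nilpotent} if all sufficiently long
products of its elements vanish. A group $P$ of invertible operators is
{\em unipotent} if $\{g-1 \mid g\in P\}$ is nilpotent.
\end{definition}

The subgroups $\cS^iV$ are definable and connected. So, if $\cS$ is
nilpotent, all products of length $\rk(V)$ vanish. A unipotent group is
nilpotent, since it centralizes the factors of a finite series in $V$.
Finite $p$-groups of operators are unipotent.

\begin{lemma}\label{unip}
A group $P$ of operators which is generated by normal unipotent subgroups
is unipotent. If $V$ is irreducible under $P$, then $P$ has no nontrivial
normal unipotent subgroup.
\end{lemma}

\begin{proof}
Take a maximal chain of definable connected $P$-invariant subgroups of
$V$. If $M$ is one of its factors, and $P_0$ is a normal unipotent
subgroup, then $[M,P_0]$ is connected, $P$-invariant, and proper in $M$.
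So $[M,P_0]=0$, and both claims follow.
\end{proof}

\subsection{Fields and linear groups}

\begin{fact}[{\cite[Chapter 8]{BN}}]\label{fields}
An infinite integral domain of finite Morley rank is an algebraically
closed field. It has no proper infinite definable subfield, and no
nontrivial definable connected group of automorphisms.
\end{fact}

We need a variant of Zilber's field theorem, and include the usual
argument.

\begin{lemma}\label{zilber}
Let $\cF$ be an infinite uniformly definable family of commuting operators
on $M$. Suppose that $M$ has no proper nontrivial definable connected
$\cF$-invariant subgroup. Then the ring $F$ generated by $\cF$ is a
definable field.
\end{lemma}

\begin{proof}
Each nonzero $r\in F$ is surjective, so $F$ is a domain and $\ker r$ is
finite. The kernels of $f-f'$, for distinct $f,f'\in\cF$, have bounded
size. So the members of $\cF$ are distinguished by their values on a
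finite set, and $\cF v$ is infinite for some $v$. If $rv=0$ then
$\cF v\subseteq\ker r$, so $r=0$.

By Zilber's indecomposability theorem, there is a nontrivial definable
connected subgroup $B$ whose elements are sums of boundedly many elements
of $\pm\cF v$. Then $M=r_1B+\dots+r_kB$ for some $r_i\in F$. So every
element of $M$ is $rv$, for some $r$ in a fixed uniformly definable
subfamily of $F$. As $r\mapsto rv$ is injective, this subfamily is $F$.
Now Fact \ref{fields} applies.
\end{proof}

\begin{fact}[{\cite[Th\'eor\`eme 1]{Po}}]\label{poizat}
Let $K$ be a field of finite Morley rank and positive characteristic. An
infinite simple definable subgroup of $\GL_n(K)$ is definably isomorphic
to an algebraic group over $K$.
\end{fact}

We write
$$u^+(\lambda)=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
  u^-(\lambda)=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}.$$

\begin{fact}[{Dickson; \cite[Theorem 2.8.4]{Go}}]\label{dickson}
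If $c\neq0$ is algebraic over $\Fp$, with $p\geq5$, then $u^+(1)$ and
$u^-(c)$ generate $\SL_2(\Fp(c))$.
\end{fact}

\begin{lemma}\label{sl2}
Let $K$ be a definable field of characteristic $p$, and let $S$ be an
infinite definable subgroup of $\SL_2(K)$ containing $u^+(1)$ and
$u^-(c)$, with $c\neq0$. Then $S=\SL_2(K)$.
\end{lemma}

\begin{proof}
If $S^\circ$ is solvable, it fixes exactly one or two points of the
projective line. Elements of $S$ of odd order fix these points too. But
$u^+(1)$ and $u^-(c)$ have no common fixed point. So the image of $S$ in
$\PSL_2(K)$ has a minimal nonsolvable definable connected subgroup $D$,
which is Zariski dense.

A proper definable normal subgroup of $D$ is solvable-by-finite, and its
Zariski closure is normal in $\PSL_2(K)$. So it is trivial, and $D$ is
simple. By Fact \ref{poizat}, $\rk(D)\geq 3\rk(K)$. Hence $D=\PSL_2(K)$,
and $S=\SL_2(K)$ because the latter is perfect.
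\end{proof}

\section{Two lemmas on operators}\label{sec:op}

The first lemma will provide two quadratic elements generating a
nonunipotent group. Its proof follows Jacobson's treatment of weakly
closed nil sets \cite[Chapter II]{Ja}.

\begin{lemma}\label{sandwich}
Let $X$ be a set of operators of square zero, invariant under conjugation
by $\gen{1+b\mid b\in X}$. Suppose that $bb'b=0$ for all $b,b'\in X$. Then
$X$ is nilpotent.
\end{lemma}

\begin{proof}
The additive span $\cL$ of $X$ is closed under brackets, because
\begin{equation}\label{bracket}
(1+b)b'(1-b)-(1-b)b'(1+b)=2[b,b'].
\end{equation}
Let $\cS=\{s\in\cL\mid s^2=0,\ s\cL s=0\}$, which contains $X$. For
$s,t\in\cS$ and $l\in\cL$, we have $[s,t]^2=0$ and
$$[s,t]\,l\,[s,t]=stlst+tslts.$$
Here $stlst=st[l,s]t+stslt=0$, and likewise $tslts=0$. So $\cS$ is closed
under brackets.

Since nilpotent sets have bounded nilpotence degree, $\cS$ has a maximal
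nilpotent subset $\cP$ closed under brackets. Suppose that $\cP\neq\cS$.
Long iterated brackets of an element of $\cS$ with elements of $\cP$
vanish, and $0\in\cP$. So there is an $s\in\cS\setminus\cP$ with
$[s,t],[t,s]\in\cP$ for all $t\in\cP$. Then $s$ preserves each $\cP^iV$.
As $s^2=0$, the set $\cP\cup\{s\}$ is nilpotent. It is also closed under
brackets, a contradiction.
\end{proof}

The second lemma says that certain Jordan division rings of finite Morley
rank are fields.

\begin{lemma}\label{jordan}
Let $J$ be an infinite uniformly definable additive group of operators,
with $1\in J$. Suppose that each nonzero element of $J$ is invertible,
with inverse in $J$. Then $J$ is a field under composition.
\end{lemma}

\begin{proof}
For nonzero $\lambda,\mu\in J$ with $\lambda\mu\neq1$, Hua's identity gives
$$\lambda\mu\lambda=\lambda-\bigl(\lambda^{-1}+(\mu^{-1}-\lambda)^{-1}\bigr)^{-1}.$$
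So $\lambda\mu\lambda\in J$ for all $\lambda,\mu\in J$. Hence $J$ contains
all powers of its elements, and also $\lambda\mu\nu+\nu\mu\lambda$ for
$\lambda,\mu,\nu\in J$. In particular, it contains the product of any two
commuting elements. It remains to show that $J$ is commutative. We take a
counterexample of minimal rank.

The group $J$ is connected. Indeed, each map
$\lambda\mapsto\lambda\mu+\mu\lambda$ preserves $J^\circ$. Taking
$0\neq\lambda\in J^\circ$ and $\mu=\lambda^{-1}$ gives $1\in J^\circ$.
Then taking $\lambda=1$ gives $J=J^\circ$.

Let $\theta\in J$ be noncentral, and let $C_J(\theta)$ be the set of
elements of $J$ commuting with it. We claim that $C_J(\theta)$ is
infinite. This is clear if $\theta$ has infinite multiplicative order.
Otherwise $\Fp[\theta]\subseteq J$ is a finite field, so the order $e$ of
$\theta$ is prime to $p$. Then
$$\lambda\mapsto\frac1{2e}\sum_{i=1}^{e}
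 \bigl(\theta^i\lambda\theta^{-i}+\theta^{-i}\lambda\theta^{i}\bigr)$$
is a definable projection of $J$ onto $C_J(\theta)$. So $C_J(\theta)$ is
connected and nontrivial, and the claim follows. By minimality and
Fact \ref{fields}, $C_J(\theta)$ is an algebraically closed field.

Fix one such field $F=C_J(\theta_0)$. We show by induction on the order
that each 2-power root of unity $\zeta\in F$ is central in $J$. We may
assume that $\zeta^2$ is central. Then
$\sigma(\lambda)=\zeta\lambda\zeta^{-1}=(\zeta\lambda\zeta)\zeta^{-2}$ lies
in $J$ for all $\lambda\in J$, and $\sigma^2=1$. If $\sigma\neq1$, there is
a nonzero $\theta\in J$ with $\sigma(\theta)=-\theta$. Now $\sigma$ induces
an automorphism of order two of the algebraically closed field
$C_J(\theta)$. This is impossible in characteristic $p$, by the
Artin--Schreier theorem.

So the center of $J$ is an infinite definable subfield of $F$. It does not
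contain $\theta_0$, contradicting Fact \ref{fields}.
\end{proof}

\section{Quadratic operators of minimal rank}\label{sec:min}

The following assumptions are in force throughout this section.

\begin{hypothesis}\label{hyp}
The connected group $G$ acts definably, faithfully and irreducibly on the
infinite abelian group $V$ of exponent $p\geq5$. Some element of $G$ is
quadratic.
\end{hypothesis}

Then $V$ is connected, and we identify $G$ with a group of operators.

\begin{notation}
An operator $a$ is {\em quadratic} if $a\neq0$, $a^2=0$, and $1+a\in G$.
We let $\cQ$ be the set of quadratic operators of minimal rank. Two
elements $a,b\in\cQ$ are {\em opposite} if $ab$ is not nilpotent. For
$a\in\cQ$, we set
$$K_a=\{\lambda\in\End(aV)\mid 1+\lambda a\in G\}.$$
\end{notation}

The elements $1+\lambda a$, with $\lambda\in K_a$, are just those $g\in G$
which centralize both $\ker a$ and $V/aV$. So $K_a$ is a definable additive
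group containing $1$. By minimality of the rank, each nonzero
$\lambda\in K_a$ is surjective, and $\lambda a\in\cQ$.

For $a,b\in\cQ$, the operator $c=ab+ba$ commutes with $a$ and $b$. The
alternating words in $a$ and $b$ are $c^ia$, $c^ib$, $c^iab$, and $c^iba$,
for $i\geq0$. So $a$ and $b$ are opposite exactly when $c$ is not
nilpotent, and opposition is symmetric. This operator is familiar from the
proof of $p$-stability in \cite[\S3.8]{Go}.

\subsection{Examples}

Let $G=\SL_n(K)$ act on an exterior power of its natural module. Then
$\cQ$ corresponds to the class of transvections, and $K_a=K$. The space
$aV$ may have large dimension, so we cannot expect $K_a$ to act
irreducibly on it.

Minimality matters. On the natural module of $\SL_{2n}(K)$, a quadratic
operator with $n$-dimensional image would give $K_a=M_n(K)$.

The connectedness of $G$ matters too. The finite group $\SL_2(p)$ acts
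quadratically on $K^2$, with $K_a=\Fp$. We use the connectedness of $G$
only from \S\ref{sub:root} on.

\subsection{Nilpotent pairs}

\begin{lemma}\label{nilpair}
If $a,b\in\cQ$ are not opposite, then $aba=bab=0$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $D=2j+1\geq3$ be the largest odd length of a
nonzero alternating word. By symmetry, we may assume that $c^ja\neq0$. All
words of length at least $D+2$ vanish.

We compute in the free algebra on two generators of square zero, modulo
words of length at least $D+2$. There, the leading term of a group
commutator is the bracket of the leading terms, whenever this bracket is
nonzero. Also $[[c^ia,b],a]=2c^{i+1}a$. So there is an iterated commutator
$w$ such that
$$w(1+a,1+b)=1+2^jc^ja+e,$$
where $e$ is a linear combination of words of length $D+1$. Replacing
$(a,b)$ by $(-a,-b)$ gives $w(1-a,1-b)=1-2^jc^ja+e$. The quotient of these
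two elements of $G$ is $1+2^{j+1}c^ja$.

So $2^{j+1}c^ja$ is a quadratic operator. Its image is proper in $aV$,
because $c$ is nilpotent and $j\geq1$. This contradicts $a\in\cQ$.
\end{proof}

\subsection{Opposite pairs}

Our goal in this subsection is the following.

\begin{proposition}\label{pair}
Let $a,b\in\cQ$ be opposite. Then the following hold.
\begin{enumerate}
\item $V=aV\oplus bV\oplus(\ker a\cap\ker b)$, and the maps
 $a\colon bV\to aV$ and $b\colon aV\to bV$ are bijective.
\item There is a $\lambda\in K_a$ such that $\lambda ab$ acts as $-1$ on
 $aV$.
\end{enumerate}
\end{proposition}

We fix $a$ and $b$, and set $x=1+a$, $y=1+b$, $c=ab+ba$, and $H=d(x,y)$.
Any operator commuting with $x$ and $y$ commutes with $H$, as its
centralizer in $G$ is definable. In particular, $H$ commutes with $c$.

\begin{lemma}\label{fitting}
There is a definable $H$-invariant decomposition $V=V_0\oplus V_1$, with
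$V_1\neq0$, such that $c$ is nilpotent on $V_0$ and bijective on $V_1$.
\end{lemma}

\begin{proof}
Choose $k$ with $c^kV=c^{k+1}V$, and let $V_1=c^kV\neq0$. Then $c$ is
surjective on $V_1$. So the groups $A_i=V_1\cap\ker c^i$ are finite, with
$|A_i|=|A_1|^i$.

Let $g=xy$, so that $c=g+g^{-1}-2$. The abelian group $d(g)$ preserves
each $A_i$, and hence $d(g)^\circ$ centralizes their union $A$. So $g$ has
finite order on $A$, and $c$ generates a finite ring of endomorphisms of
$A$. Therefore the chain $(A_i)$ stabilizes, and $A_1=0$. We take
$V_0=\ker c^k$.
\end{proof}

On $V_0$, the group $\gen{x,y}$ acts as a finite $p$-group, so $H$ acts as
this same group. Thus $H_1:=C_H(V_0)$ is a normal subgroup of $H$ of finite
$p$-power index.

On $V_1$, the operators $c^{-1}ab$ and $c^{-1}ba$ are complementary
idempotents. Let $W=aV_1$. We identify $W^2$ with $V_1$ by
$(w,w')\mapsto w+c^{-1}bw'$. Then $x$ acts as $u^+(1)$, and $y$ acts as
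$u^-(c)$. Each element of $H$ acts as a matrix with entries in $\End(W)$,
and these entries are uniformly definable.

If $\theta\in\End(W)$ commutes with $c$, then the scalar matrix $\theta$
commutes with $x$ and $y$, and hence with $H$. Taking $\theta=c$ shows
that all entries commute with $c$. Taking $\theta$ to be an entry then
shows that the entries generate a commutative ring $Z$. The determinant is
now a homomorphism on $H$, whose kernel is definable and contains $x$ and
$y$. So $H$ acts on $V_1$ through $\SL_2(Z)$.

Take a maximal chain of definable connected $Z$-invariant subgroups of
$W$, with factors $M_1,\dots,M_s$. Let $F_i$ be the image of $Z$ in
$\End(M_i)$, and let $\pi_i\colon H\to\SL_2(F_i)$ be the induced map. A
surjective element of $Z$ is nonzero on every $M_i$. In particular, the
image $c_i$ of $c$ in $F_i$ is nonzero.

\begin{lemma}\label{factors}
Each $F_i$ is a field, and $\pi_i(H_1)=\SL_2(F_i)$.
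\end{lemma}

\begin{proof}
If $\pi_i(H)$ is infinite, then $F_i$ is a definable field by
Lemma \ref{zilber}, and $\pi_i(H)=\SL_2(F_i)$ by Lemma \ref{sl2}.

If $\pi_i(H)$ is finite, it is generated by the images of $x$ and $y$. So
$F_i=\Fp[c_i]$, which is finite because $\pi_i(xy)$ has finite order. The
nonzero elements of $F_i$ are surjective on $M_i$, so $F_i$ is a field. By
Fact \ref{dickson}, $\pi_i(H)=\SL_2(F_i)$ here too.

As $|F_i|\geq5$, the group $\SL_2(F_i)$ is perfect. Since $H/H_1$ is a
finite $p$-group, $H_1$ also maps onto $\SL_2(F_i)$.
\end{proof}

The minimality of the rank enters through the next lemma.

\begin{lemma}\label{minrank}
Let $h\in H_1$ be a nontrivial element commuting with $x$, such that
$\pi_i(h)^p=1$ for all $i$. Then $h$ acts on $V_1$ as $u^+(\lambda)$, with
$\lambda\in Z$ surjective. In particular, $\pi_i(h)\neq1$ for all $i$.
Moreover, $aV_0=0$.
\end{lemma}

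\begin{proof}
Since $h$ commutes with $u^+(1)$, it acts on $V_1$ as
$\left(\begin{smallmatrix}\alpha&\lambda\\0&\alpha\end{smallmatrix}\right)$,
with $\alpha^2=1$. As $p$ is odd, $\alpha$ acts as $1$ on each $M_i$. So
$\alpha-1$ is nilpotent, $\alpha+1$ is invertible, and $\alpha=1$.

Now $h-1$ is a quadratic operator, with image
$\lambda W\leq W\leq aV$. Since $a\in\cQ$, these three connected groups
coincide. Finally, $aV_0\leq V_0\cap W=0$.
\end{proof}

\begin{lemma}\label{diagonal}
We have $aV_0=bV_0=0$, so $H=H_1$. The maps $H\to\PSL_2(F_i)$ all have the
same kernel $E_\emptyset$, which is central of exponent at most two.
\end{lemma}

\begin{proof}
Let $N=H_1\cap\bigcap_i\ker\pi_i$. The group $N\gen x$ is unipotent, and
hence nilpotent. If $N\neq1$, some nontrivial element of $N$ commutes with
$x$, contradicting Lemma \ref{minrank}. So $N=1$.

For $\Sigma\subseteq\{1,\dots,s\}$, consider the normal subgroup
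$$E_\Sigma=\{h\in H_1\mid \pi_i(h)=\pm1\text{ for all }i\notin\Sigma\}$$
of $H$. As $N=1$, the group $E_\emptyset$ is central in $H$, of exponent
at most two. Choose $\Sigma$ minimal with $E_\Sigma\neq E_\emptyset$. For
$i\in\Sigma$, the kernel of $E_\Sigma\to\PSL_2(F_i)$ is
$E_{\Sigma\setminus\{i\}}=E_\emptyset$. The image is nontrivial and normal.
So $\pi_i$ induces an isomorphism
$$E_\Sigma/E_\emptyset\cong\PSL_2(F_i),$$
and $\pi_i(E_\Sigma)=\SL_2(F_i)$.

Fix $i\in\Sigma$, and choose $x_0\in E_\Sigma$ with $\pi_i(x_0)=\pi_i(x)$.
Since $x_0^p\in E_\emptyset$, we may replace $x_0$ by $x_0^{p+1}$, and
assume that it has order $p$. The element $x_0^{-1}x$ centralizes
$E_\Sigma/E_\emptyset$. So $\pi_j(x_0)=\pm\pi_j(x)$ for all $j\in\Sigma$.
As $p$ is odd, we find that $\pi_j(x_0)=\pi_j(x)$ for $j\in\Sigma$, and
that $\pi_j(x_0)=1$ for $j\notin\Sigma$.

Thus the commutator of $x_0$ and $x$ lies in $N=1$. By
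Lemma \ref{minrank}, $\Sigma=\{1,\dots,s\}$ and $aV_0=0$. The decomposition
of Lemma \ref{fitting} is symmetric in $a$ and $b$, so $bV_0=0$ too. Hence
$H=H_1=E_\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
The first clause follows from Lemma \ref{diagonal} and the matrix
description of $V_1$. In particular, $W=aV$.

As in the preceding proof, there is an $h\in H$ of order $p$ with
$\pi_1(h)=u^+(-c_1^{-1})$. The commutator of $h$ and $x$ lies in the
central 2-group $E_\emptyset$, so it is trivial. By Lemma \ref{minrank},
$h$ acts on $V_1$ as $u^+(\lambda)$ for some $\lambda\in Z$. Thus
$h=1+\lambda a$, and $\lambda\in K_a$.

Consider $w=hyh$, which acts on $V_1$ as
$$\begin{pmatrix}1+\lambda c&2\lambda+\lambda^2c\\ c&1+\lambda c\end{pmatrix}.$$
Its image in $\PSL_2(F_1)$ has order two. By Lemma \ref{diagonal}, the same
holds in each $\PSL_2(F_i)$, and $w^4=1$. So $\pi_i(w)^2=-1$ for all $i$.
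On $V_1$, therefore, $w^2+1$ is nilpotent and $w^2-1$ is invertible. Hence
$w^2=-1$ on $V_1$. The identity $w^2-\tr(w)w+1=0$ now gives
$2(1+\lambda c)=\tr(w)=0$. As $ab$ acts as $c$ on $aV$, the second clause
follows.
\end{proof}

\subsection{Root groups}\label{sub:root}

\begin{lemma}\label{closure}
Let $a\in\cQ$. Then $aba\in K_aa$ for all $b\in\cQ$. If some element of
$\cQ$ is opposite to $a$, then each nonzero element of $K_a$ is
invertible, with inverse in $K_a$.
\end{lemma}

\begin{proof}
By Lemma \ref{nilpair}, we may fix $b$ opposite to $a$. Let $W=aV$. We
identify $bV$ with $W$ by means of $a$, and let matrices act on
$aV\oplus bV=W^2$. They are extended by the identity on
$\ker a\cap\ker b$. Then $1+\lambda a=u^+(\lambda)$, and $1+b=u^-(c)$ with
$c=ab|_W$.

Let $0\neq\lambda\in K_a$. Then $\lambda ab$ is surjective on $W$, so
$\lambda a$ and $b$ are opposite. We apply Proposition \ref{pair} to the
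pair $(b,\lambda a)$. It shows that $\lambda$ is bijective, and that
$u^-(-\lambda^{-1})\in G$.

Taking $\lambda=1$, we find that $G$ contains
$$w=u^+(1)u^-(-1)u^+(1)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Now $wu^-(\gamma)w^{-1}=u^+(-\gamma)$ for every $\gamma\in\End(W)$. So
$\lambda^{-1}\in K_a$ for every nonzero $\lambda\in K_a$. Also $c\in K_a$,
and $aba=ca$.
\end{proof}

We can now produce the field. The main point is that opposition is
generic. In the absence of a topology, this does not follow formally from
the existence of one opposite pair.

\begin{theorem}\label{rootfield}
Let $a\in\cQ$. Then some conjugate of $a$ is opposite to $a$, and $K_a$ is
an infinite field.
\end{theorem}

\begin{proof}
Let $x=1+a$. By Lemma \ref{unip}, $\gen{x^G}$ is not unipotent. Choose a
minimal definable connected subgroup $H\leq G$, normalized by $x$, such
that $\gen{x^H}$ is not unipotent.

We first show that $H=[H,x]$. Otherwise $\gen{x^{[H,x]}}$ is unipotent. It
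is normal in $[H,x]\gen x=\gen{x^H}$, and its $H$-conjugates generate
$\gen{x^H}$. This contradicts Lemma \ref{unip}.

Let $X$ be the $H$-conjugacy class of $a$. It has Morley degree one, and
is invariant under $H\gen x=\gen{1+b\mid b\in X}$. As $X$ is not
nilpotent, Lemma \ref{sandwich} shows that
$$Y=\{b\in X\mid aba\neq0\}$$
is nonempty. By Lemma \ref{nilpair}, its elements are opposite to $a$.

We next show that $Y$ is generic in $X$. We work over a model containing
all parameters so far. Let $b\in Y$ have maximal rank, let $q$ be its
type, and let $z\in X$ be generic over $b$. For $j\in\Fp$, set
\begin{equation}\label{bj}
b_j=(1+jz)b(1-jz)=b+j[z,b]-j^2zbz.
\end{equation}
The function $j\mapsto ab_ja$ is a polynomial of degree at most two, and
does not vanish at $0$. Since $p\geq5$, there is a $j\neq0$ with
$b_j\in Y$. The rank of $b_j$ over $z$ is $\rk(Y)$, so $b_j$ is
independent of $z$.

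Now $1+jz$ is generic in the $H$-conjugacy class $C$ of $x^j$. So all
generic elements of $C$ send $q$ to the same type, namely that of $b_j$.
Hence they lie in a single coset of the definable stabilizer $D$ of $q$ in
$H\gen x$. The group $D_0=\bigcap_{h\in H}D^h$ is a finite intersection,
so the generic elements of $C$ lie in a single coset of $D_0$ as well.
This coset is invariant under conjugation by $H$, so it contains $C$. Thus
$D\geq[H,x^j]=[H,x]=H$. As $H$ is transitive on $X$, the type $q$ is
generic in $X$, as claimed.

It follows that $a$ and any two independent generic elements $b,z$ of $X$
are pairwise opposite. By Proposition \ref{pair},
$$azbza\,V=azb\,(zV)=az\,(bV)=a\,(zV)=aV\neq0.$$
Each $b_j$ in (\ref{bj}) is now generic in $X$. If $K_a$ were finite, then
$b'\mapsto ab'a$ would be generically constant on $X$, by
Lemma \ref{closure}. So $ab_ja$ would not depend on $j$. But the
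coefficient of $j^2$ in it is $-azbza\neq0$, a contradiction.

Thus $K_a$ is infinite. By Lemmas \ref{closure} and \ref{jordan}, it is a
field.
\end{proof}

\subsection{The field of scalars}

We fix $a\in\cQ$, and set $W=aV$ and $K=K_a$. The field $K$ acts on $W$,
and we shall extend this action to $V$.

Let $U=1+Ka$, a definable connected subgroup of $G$, and let
$N=\gen{U^G}$, which is definable, connected, and normal. Let $\cL$ be the
additive span of the $G$-conjugates of $Ka$. It is closed under brackets
by (\ref{bracket}), and $a\cL a\subseteq Ka$ by Lemma \ref{closure}. We do
not claim that $\cL$ is definable.

By Theorem \ref{rootfield} and Proposition \ref{pair}, there is a
$b\in\cL\cap\cQ$, opposite to $a$, such that $ab$ acts as $1$ on $W$. Write
$$V=W\oplus W'\oplus V_0,\qquad W'=bV,\quad V_0=\ker a\cap\ker b.$$
The projections onto $W$ and $W'$ are $e=ab$ and $e'=ba$.

\begin{lemma}\label{corner}
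For each $g\in N$, the operator $eg|_W\in\End(W)$ commutes with $K$.
\end{lemma}

\begin{proof}
The element $h=[a,b]$ of $\cL$ acts as $1$, $0$, $-1$ on $W$, $V_0$, $W'$,
respectively. As $p\geq5$, the integers $-2,\dots,2$ are distinct modulo
$p$. So
$$\cL=\cL_{-2}\oplus\cL_{-1}\oplus\cL_0\oplus\cL_1\oplus\cL_2,$$
where $\cL_i$ consists of the elements of $\cL$ shifting the weights of
$h$ by $i$. For $l\in\cL_2$, we have $l=ele'=a(blb)a$. Since
$-2blb=[b,[b,l]]\in\cL$, it follows that $\cL_2=Ka$.

Let $l\in\cL_0$. Let $l_1$ be its restriction to $W$, and let
$l_2\in\End(W)$ be its restriction to $W'$, transported by $a$. For
$\lambda\in K$, the operator $[l,\lambda a]=(l_1\lambda-\lambda l_2)a$ lies
in $\cL_2$. So $l_1\lambda-\lambda l_2\in K$. In particular
$l_1-l_2\in K$, and hence $[l_1,\lambda]\in K$. Thus
$\lambda\mapsto[l_1,\lambda]$ is a derivation of $K$. As $K$ is perfect of
characteristic $p$, this derivation is zero. So $\cL_0$ acts $K$-linearly
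on $W$.

Each $g\in N$ is a sum of products $r$ of homogeneous elements of $\cL$.
We show that $er|_W$ commutes with $K$, by induction on the length of $r$.
Modulo shorter products, we may reorder the factors of $r$ so that their
degrees are nondecreasing from left to right. A factor of positive degree
kills $W$, and a factor of negative degree is killed on the left by $e$.
So either $er|_W=0$, or all factors lie in $\cL_0$.
\end{proof}

\begin{lemma}\label{clifford}
The group $V$ is a direct sum of finitely many irreducible definable
$N$-submodules. We have $V=\sum_{g\in N}gW$ and
$\bigcap_{g\in N}\ker(eg)=0$.
\end{lemma}

\begin{proof}
By irreducibility, $C_V(N)=0$. As $N$ is connected, $V$ has no nontrivial
finite $N$-submodule. So a minimal nontrivial definable $N$-submodule is
connected, and $V$ is a direct sum $V^1\oplus\dots\oplus V^m$ of its
$G$-translates.

For $g\in G$, the $N$-submodule generated by $gW$ is the sum of those
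$V^j$ on which $gag^{-1}$ is nonzero. So the $N$-submodule generated by
$W$ has only finitely many $G$-translates. As $G$ is connected, it is
$G$-invariant, and equals $V$. In particular, $a$ is nonzero on every
$V^j$, and hence on every nontrivial definable $N$-submodule.

Finally, $\bigcap_{g\in N}\ker(eg)$ is a definable $N$-submodule. It is
killed by $a=e(1+a)-e$, so it is trivial.
\end{proof}

\begin{theorem}\label{linear}
The action of $K$ on $W$ extends to a definable $K$-vector space structure
on $V$, for which $G$ acts linearly.
\end{theorem}

\begin{proof}
For $\lambda\in K$, $g_i\in N$, and $w_i\in W$, we set
$$\lambda\cdot\sum_i g_iw_i=\sum_i g_i(\lambda w_i).$$
Suppose that $\sum_i g_iw_i=0$. Then, for all $g\in N$,
Lemma \ref{corner} gives
$$eg\sum_i g_i(\lambda w_i)=\lambda\, eg\sum_i g_iw_i=0.$$
So our formula is well defined on all of $V$, by Lemma \ref{clifford}. It
is definable, because $V$ is the sum of finitely many of the $gW$. Thus
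$V$ is a $K$-vector space on which $N$ acts linearly. Its dimension is
finite, since its Morley rank is.

Let $\cC$ be the ring of operators commuting with $N$. Any $\theta\in\cC$
commutes with $\lambda a$ for all $\lambda\in K$. So $\theta$ preserves
$W$, and is $K$-linear on it. Hence $\theta$ is $K$-linear on $V$. In
particular, the summands in Lemma \ref{clifford} are $K$-subspaces. As $K$
is algebraically closed, Schur's lemma shows that the center of $\cC$ is
isomorphic to $K^t$ for some $t$.

The group $G$ acts definably on this center by conjugation. Being
connected, it fixes each of the finitely many idempotents. So $t=1$ by
irreducibility. Now $G$ acts on the field $K$ of scalars, and this action
is trivial by Fact \ref{fields}.
\end{proof}

\section{Conclusions}\label{sec:concl}

\begin{theorem}\label{main}
Let $G$ be a connected group of finite Morley rank, acting definably,
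faithfully and irreducibly on an infinite abelian group $V$ of prime
exponent $p\geq 5$. Suppose that $G$ contains a quadratic element. Then
the following hold.
\begin{enumerate}
\item $V$ is a finite dimensional vector space over a definable
 algebraically closed field $K$, and $G$ acts $K$-linearly.
\item $G$ has a nontrivial normal subgroup, generated by quadratic
 elements, which is a Zariski closed connected semisimple subgroup of
 $\GL(V)$.
\item $G/Z(G)$ is a direct product of simple algebraic groups over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Theorem \ref{linear}.

For part 2, the conjugates of $U=1+Ka$ are Zariski closed connected
unipotent subgroups of $\GL(V)$. So the group $N$ they generate is closed
and connected. It is reductive because $V$ is a semisimple $N$-module.
Being generated by unipotent elements, it is semisimple.

For part 3, the Zariski closure $\bar G$ of $G$ is connected and
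irreducible, so it is reductive, and $Z(G)$ consists of scalars. Thus
$G/Z(G)$ embeds definably, and densely, in the adjoint group of $\bar G$.
In particular, it has no nontrivial abelian normal subgroup. Its socle is
therefore a finite direct product of infinite definable simple groups, and
has trivial centralizer \cite[Chapter 7]{BN}. These simple groups are
algebraic over $K$, by Fact \ref{poizat}. A connected group acting
definably on a simple algebraic group induces inner automorphisms
\cite[Theorem 8.4]{BN}. So $G/Z(G)$ equals its socle.
\end{proof}

If $G$ is quasisimple, then $G=N$ is itself Zariski closed. So $(G,V)$ is
one of the algebraic quadratic pairs listed in \cite{PS}.

To treat reducible modules, we use the following remark. Let a connected
group $G$ act on a connected group $M$ of exponent $p$. Suppose that $M$
is abelian, has no proper nontrivial definable connected invariant
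subgroup, and is not centralized by $G$. Then each proper definable
submodule is finite, and lies in $C_M(G)$. So $M/C_M(G)$ is irreducible.
An element $g$ acting trivially on this quotient acts trivially on $M$,
since $[M,g]$ is connected.

\begin{corollary}\label{simple}
Let $G$ be an infinite quasisimple group of finite Morley rank, acting
definably and faithfully on an abelian group of prime exponent $p\geq5$.
If a noncentral element of $G$ is quadratic, then $G/Z(G)$ is an algebraic
group over an algebraically closed field of characteristic $p$.
\end{corollary}

\begin{proof}
Let $V$ be the module, and take a maximal chain of definable connected
submodules of $V^\circ$. The group $G$ is connected, so it centralizes
$V/V^\circ$. As $G$ is not nilpotent, it acts nontrivially on some factor
$M$ of the chain. Then $C_G(M)\leq Z(G)$. So the given element is
quadratic on $M/C_M(G)$, and Theorem \ref{main} applies to $G/C_G(M)$.
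\end{proof}

Our next corollary is the form of $p$-stability used in local analysis. It
places no restriction on the nonalgebraic simple sections of $H$.

\begin{corollary}\label{stable}
Let $p\geq5$, and let $H$ be a connected group of finite Morley rank with
no definable section isomorphic to $\PSL_2(K)$, for $K$ an infinite field
of characteristic $p$. Let $Q$ be a definable connected nilpotent normal
$p$-subgroup of bounded exponent, and let $A\leq H$ be an abelian subgroup
normalized by $Q$. Then $A$ centralizes each factor of any maximal chain
of definable connected normal subgroups of $H$ contained in $Q$.
\end{corollary}

\begin{proof}
Each such factor $M$ is abelian of exponent $p$. Also
$[Q,A,A]\leq[A,A]=1$. If some element of $A$ acts nontrivially on $M$,
then it is quadratic on $M/C_M(H)$. By Theorem \ref{main}, $H/C_H(M)$ then
involves a simple algebraic group of characteristic $p$, and hence
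involves $\PSL_2(K)$.
\end{proof}

Finally, a quadratic element is supplied by any sufficiently large abelian
$p$-subgroup. This is the situation in which Thompson factorization fails.

\begin{corollary}\label{FF}
Let $G$ be a connected group of finite Morley rank, acting definably,
faithfully and irreducibly on an infinite abelian group $V$ of prime
exponent $p\geq5$. Suppose that $G$ has a nontrivial definable connected
abelian $p$-subgroup $A$ of bounded exponent with
$$\rk(A)\geq\rk(V/C_V(A)).$$
Then the conclusions of Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
We use Thompson's replacement argument. Take such an $A$ of minimal rank.
The connected solvable $p$-group $V\rtimes A$ has bounded exponent, so it
is nilpotent \cite[Corollary 2.16]{CJ}. Thus $A$ is unipotent. It suffices
to show that $[V,A,A]=0$.

Suppose that $[v,A,A]\neq0$ for some $v$. Let $M=[v,A]$, and let
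$B=C_A(M)<A$. If $\alpha,\beta\in A$ and $(\alpha-\beta)v\in C_V(A)$, then
$\alpha-\beta$ kills $M$, because $A$ is abelian. So each fiber of the map
$\alpha\mapsto(\alpha-1)v$, from $A$ to $M/C_M(A)$, lies in a coset of $B$.
Hence
$$\rk(B)+\rk(M+C_V(A))\geq\rk(A)+\rk(C_V(A))\geq\rk(V).$$
Since $A$ is unipotent and nontrivial, $[V,A]+C_V(A)$ is proper in $V$. So
$B$ is infinite. As $B$ centralizes $M+C_V(A)$, the group $B^\circ$
contradicts the minimality of $A$.
\end{proof}

\section{Small primes}\label{sec:future}

We end with the cases that our argument leaves open.

For $p=3$, Lemmas \ref{sandwich}, \ref{jordan}, and \ref{nilpair} remain
valid, but Proposition \ref{pair} has no proof along these lines. The
group $\SL_2(3)$ has a quotient of order three, and Dickson's theorem has
the exception $\SL_2(5)<\SL_2(9)$. Among finite groups, these two
phenomena account for additional quadratic pairs \cite{Ch}. The genericity
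argument in Theorem \ref{rootfield} also fails, since $1-j^2$ vanishes at
both nonzero elements of $\mathbb{F}_3$. We do not know whether
connectedness excludes the exceptional pairs, although we expect
Theorem \ref{main} to hold for $p=3$.

For $p=2$, every involution is quadratic. The corresponding statement
would identify every simple group with an involution which acts
nontrivially on an elementary abelian 2-group. In even type, such a group
is algebraic by \cite{ABC}. In odd type, two involutions generate only a
dihedral group, and our method produces no root subgroup.

\end{document}
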